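# Open Shop Scheduling with Two Operations per Job

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makespan minimization in an open shop is a classic problem of machine scheduling. Gonzalez and Sahni (1976) solved it for two machines. They proved it NP-hard for three machines when a single job has three operations, and for four machines when every job has at most two. The case between these results, three machines and at most two operations per job, has remained open. We show that it can be solved in strongly polynomial time.

More generally, we classify the problem with two operations per job by its *machine graph*, in which two machines are adjacent if some job may use both. When the maximum degree is at most 2, the problem is strongly polynomial, even for an unbounded number of machines. For every fixed graph with a vertex of degree at least 3, it is NP-hard. On any fixed number of machines, we also give a pseudo-polynomial algorithm and an FPTAS, even if a fixed number of jobs have more than two operations.

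Our main tool is a structure lemma that turns the choice of job routes into a number partitioning problem with an interval target.

## 1 Introduction

The open shop is one of the basic models of scheduling theory [7, 10]. The input is a set of $m$ machines and a list $\mathcal J$ of $n$ jobs. Job $j$ needs an integer amount $p_i(j)\ge 0$ of time on machine $i$. Each positive amount is an *operation*, and must be processed without interruption. The operations of a job may be processed in any order, but no two operations of the same job or on the same machine may overlap. The goal is to minimize the *makespan*, the time at which the last operation ends. We denote its minimum by OPT.

The *length* of a job is $\ell(j):=\sum_i p_i(j)$. We extend $p_i$ and $\ell$ additively to sets of jobs. The *load* of machine $i$ is $p_i(\mathcal J)$.

We study two problems, writing fixed parameters in square brackets. In the first, $H$ is a simple graph on the machines.

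> **TwoOp**$[H](\mathcal J)$: Minimize the makespan, where every job has at most two operations, and a job with two operations uses the two ends of an edge of $H$.

> **Shop**$[m,k](\mathcal J)$: Minimize the makespan on $m$ machines, where at most $k$ jobs have more than two operations.

We write TwoOp$(H,\mathcal J)$ when the graph is part of the input. The three-machine problem with at most two operations per job, $O3\,|\,op\le 2\,|\,C_{\max}$, is TwoOp$[K_3]$. The question of its complexity goes back to Gonzalez and Sahni [7]. It has been solved when $H$ is a path on three vertices [4, 5], and we know of no earlier solution for the triangle.

On two machines, OPT is the larger of the maximum load and the maximum job length [7]. The following examples show why three machines are different. A job is written as $(p_1,p_2,p_3)$.

(1) Take the jobs $(5,4,0)$, $(0,5,1)$ and two copies of $(2,0,4)$. Every load is 9 and no job is longer than 9, but $\mathrm{OPT}>9$. To see this, suppose the makespan is 9. Reversing time if necessary, the first job uses machine 1 in $[0,5]$ and machine 2 in $[5,9]$. The second job then uses machine 2 in $[0,5]$. As machine 3 is never idle, this job must use it in $[8,9]$. One of the two copies therefore occupies machine 3 in $[4,8]$. This overlaps both of its possible places on machine 1, namely $[5,7]$ and $[7,9]$.

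(2) Replace the two copies of $(2,0,4)$ by four copies of $(1,0,2)$. The loads and the maximum job length are unchanged, but now $\mathrm{OPT}=9$. Place the first two jobs as above, and run the four copies in the same order on machine 3 from time 0 and on machine 1 from time 5.

So the optimum depends on how the work is divided into jobs, as it does in number partitioning.

**Contribution.** Our main result is that TwoOp$[K_3]$ is solvable in strongly polynomial time. It follows from an algorithm for all machine graphs of maximum degree 2. Assuming $\mathsf P\ne\mathsf{NP}$, no other fixed graph admits a polynomial-time algorithm. We also show that the hard cases with a fixed number of machines are only weakly hard. Table 1 summarizes the results.

| Problem | Machines | Restriction | Run-time complexity |
|---|---|---|---|
| TwoOp | 2 | none | Linear [7] |
| TwoOp | 3 | $H$ is a path | Polynomial [4, 5] |
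| TwoOp | 3 | none | **Strongly polynomial** (Corollary 1) |
| TwoOp | unbounded | maximum degree $\le2$ | **Strongly polynomial** (Theorem 1) |
| TwoOp | fixed | some degree $\ge 3$ | NP-hard (Theorem 2; [7] for $K_4$) |
| Shop | 3 | $k=1$ | NP-hard [7] |
| Shop | fixed | $k$ fixed | **Pseudo-polynomial, FPTAS** (Theorem 3) |

*Table 1: Run-time complexity of the open shop variants. Here $k$ is the number of jobs with more than two operations.*

**Techniques.** We adapt an idea of Bismuth, Segal-Halevi and Shapira [1]. They solve number partitioning problems exactly when the target is an interval whose width is a large enough multiple of the largest item. Their argument is a dichotomy. Either there is enough room for an inexact method to hit the target, or moving single items yields a solution whose shape is largely dictated by the sorted order of the items.

In our setting, the jobs that use the same two machines must be partitioned between the two possible routes. We sort these jobs by length and move single jobs from one route to the other. If the routes end up following the sorted order, with few exceptions, then the partition can be guessed. Otherwise, both routes contain several long jobs. We use four of them as a buffer, which widens the target to an interval longer than any undecided job. Cutting the sorted list at a suitable place then hits the target. The buffer needs a machine with at most two neighbors, and this is where the degree bound enters.

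## 2 Related Work

**Open shops with few operations per job.** Drobouchevitch and Strusevich [5] solved the three-machine problem in which every job has two operations, one of them on a common bottleneck machine. Drobouchevitch [4] later gave a simpler linear-time algorithm. These are the closest results to ours. When routes are prescribed, Jackson [8] solved the two-machine case by running first operations before second ones, and Lemma 1 below is a form of his rule. With prescribed routes, three machines are already NP-hard [9].

**Open shops with a fixed number of machines.** Sevastianov and Woeginger [13] gave a PTAS for every fixed $m$. For unbounded $m$, no ratio below $5/4$ is achievable unless $\mathsf P=\mathsf{NP}$ [14]. The existence of a pseudo-polynomial algorithm for fixed $m\ge3$ is posed as Open Problem 12.1 in [10]. Theorem 3 gives one when all but a fixed number of jobs have at most two operations.

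**Load conditions and merging of jobs.** Fiala [6] showed that OPT equals the maximum load when this load is large compared with the longest operation. Cherniavskii et al. [3] recently proved that a factor of $23m$ suffices. Our results need no load condition. Merging jobs is a standard way to compare OPT with its lower bounds [12]. The merges used there preserve the lower bound, whereas ours preserve OPT.

**Partition with interval targets.** Besides the dichotomy above, [1] uses the *cut-the-line* algorithm, which goes back to McNaughton [11]: put the items on a line and cut it at the desired total. Rounding a cut to an item boundary causes an error of at most one item. This is the only inexact method that our exact algorithm needs. A conference version of [1], for identical bins, appeared as [2].

## 3 Layouts and Merging

In this section, every job has at most two operations and the machine graph is arbitrary.

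### 3.1 Layouts

**Definition 1.** A *layout* declares one operation of each two-operation job to be *first* and the other to be *second*. On each machine $i$, it arranges the first operations in a list called the *head*, and the second operations in a list called the *tail*. Each list runs from an *outer* end to an *inner* end.

The *depth* of an operation is the total length of its list from the outer end up to and including that operation. We write $h_i$ and $t_i$ for the total lengths of the head and the tail of machine $i$.

A layout is *$C$-feasible* if every load is at most $C$, and the two depths of every two-operation job add up to at most $C$.

One-operation jobs count only toward the loads. Every $C$-feasible layout satisfies

$$h_i+t_i\le C\qquad\text{for every machine } i. \tag{1}$$

*Reversing* a layout means exchanging the head and the tail on every machine. This preserves $C$-feasibility.

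**Lemma 1.** *$\mathrm{OPT}\le C$ if and only if there is a $C$-feasible layout.*

*Proof.* Suppose we have a schedule in $[0,C]$. On each machine, list the first operations by increasing time and the second operations by decreasing time. The depth of a first operation is at most its completion time. The depth of a second operation is at most $C$ minus its start time. So the two depths of each job add up to at most $C$.

Conversely, suppose we have a $C$-feasible layout. On each machine, run the head from time 0 without idle time. Pack the tail backwards from time $C$, and run the one-operation jobs in between. They fit because the load is at most $C$. A first operation of depth $d$ ends at time $d$, and its second operation, of depth $d'$, starts at time $C-d'\ge d$. ∎

### 3.2 Merging

To *merge* a set $G$ of jobs is to replace it by one job that needs time $p_i(G)$ on each machine $i$. A schedule of the merged instance gives a schedule of the original one with the same makespan. So merging never decreases OPT.

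**Definition 2.** Let $G$ be a set of jobs whose first operations share a machine and whose second operations share a machine. We call $G$ *separated* in a $C$-feasible layout if the largest depth of its first operations plus the largest depth of its second operations is at most $C$.

Singletons are separated, and so are subsets of separated sets. We regard the empty set as separated.

**Lemma 2.** *If pairwise disjoint sets are separated in a $C$-feasible layout, then the instance obtained by merging each of them has a $C$-feasible layout.*

*Proof.* Let $G$ be one of the sets. In each of its two lists, put the merged operation in the place of the innermost operation of $G$, and delete the other operations of $G$. The merged operation has the depth of the operation it replaces, so the merged job is feasible. No other depth increases. The other sets therefore remain separated, and we repeat. ∎

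### 3.3 Moving jobs between the two routes

A *cohort* is a set $W$ of two-operation jobs on the same two machines, such that these machines can be named 1 and 2 with $p_1(j)\ge p_2(j)$ for all $j\in W$. In particular,

$$p_1(j)\ge \ell(j)/2\qquad\text{for all } j\in W. \tag{2}$$

The jobs of each edge of $H$ can be divided into at most two cohorts. A job on machines 1 and 2 is *forward* if its first operation is on machine 1, and *backward* otherwise.

**Lemma 3.** *Let $W$ be a cohort, and suppose that a $C$-feasible layout exists. Then there is one with the following properties, where $g:=h_2+t_1-C$.*

*(a) $h_1+t_2\le C$. In particular, the forward jobs of $W$ are separated.*

*(b) Every backward job of $W$ has length greater than $g$.*

*(c) After at most two of them are set aside, the backward jobs of $W$ are separated.*

*Proof.* By (1), every $C$-feasible layout has $h_1+t_2\le C$ or $h_2+t_1\le C$. Reversal exchanges these two inequalities, so some $C$-feasible layout satisfies (a). Among all such layouts, choose one with the fewest backward jobs in $W$.

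**For (b),** suppose that a backward job $j\in W$ has $\ell(j)\le g$. Remove its two operations and make it forward, placing it at the inner ends of the head of machine 1 and the tail of machine 2. No other depth increases. The two depths of $j$ add up to the new value of $h_1+t_2$. In terms of the old values, this is

$$h_1+t_2+\ell(j)\le h_1+t_2+g=(h_1+t_1)+(h_2+t_2)-C\le C.$$

The new layout is $C$-feasible, satisfies (a), and has fewer backward jobs in $W$. This is a contradiction.

**For (c),** we may assume that $W$ has more than two backward jobs. Set aside the two of them that lie innermost in the tail of machine 1. By (b) and (2), their operations on machine 1 have total length greater than $g$. Every other backward job of $W$ therefore has depth at most $t_1-g$ on machine 1. Its depth on machine 2 is at most $h_2$, and $h_2+t_1-g=C$. ∎

Lemma 3 divides a cohort into at most four separated sets. However, there are exponentially many candidates for these sets. The next section reduces them to polynomially many.

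## 4 Open Shop with Two Neighbors per Machine

### 4.1 Structure of optimal layouts

Throughout this subsection, $W$ is a cohort on machines 1 and 2, and machine 2 has at most one neighbor other than machine 1. We call that neighbor machine 3. If there is none, we put $h_3=t_3=0$. We use the following notation.

- $Z$ is the set of all jobs that use both machines 1 and 2, so $W\subseteq Z$.
- For a given layout and $i\in\{1,2\}$, $P_i$ is the total length of the operations in the head of machine $i$ whose jobs are not in $Z$.
- $Q_i$ is the corresponding total for the tail of machine $i$.

Suppose we choose a new set $F$ of forward jobs and a new set $B=Z\setminus F$ of backward jobs, and place them at the inner ends of the lists. Both sets are separated if $P_1+Q_2+\ell(F)\le C$ and $P_2+Q_1+\ell(B)\le C$. When both machines have load $C$, these inequalities prescribe the value of $\ell(F)$ exactly. The next lemma widens this target to an interval.

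**Lemma 4.** *Consider a $C$-feasible layout with $h_2+t_3\le C$. Let $\lambda>0$, and let $(F,B)$ be a partition of $Z$ with the following properties.*

*(i) $P_1+Q_2+\ell(F)\le C$ and $P_2+Q_1+\ell(B)\le C+2\lambda$.*

*(ii) $F$ contains four jobs of $W$, each of length at least $\lambda$.*

*(iii) $B$ contains eight jobs of $W$, each of length at least $\lambda$, that are backward in the given layout.*

*Then there are a set $X$ of four of these eight jobs, and a $C$-feasible layout in which $F$, $X$ and $B\setminus X$ are separated.*

*Proof.* Among the eight jobs, let $X$ be the four with the smallest values of $p_2$, and let $X'$ be the other four. Using (2), we have

$$p_1(X)\ge2\lambda,\qquad p_1(F)\ge 2\lambda,\qquad p_2(X')\ge p_2(X). \tag{3}$$

Rebuild the lists of machines 1 and 2 as follows, and leave all other machines unchanged. Here "others" stands for the operations of the original list whose jobs are not in $Z$, in their original order.

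| List | From the outer end to the inner end |
|---|---|
| Head of machine 1 | others, $F$ |
| Tail of machine 2 | others, $F$ |
| Head of machine 2 | $X$, others, $B\setminus X$ |
| Tail of machine 1 | others, $B\setminus X$, $X$ |

The loads are unchanged. We check the depths of all jobs. The symbols $h_i$ and $t_i$ refer to the original layout.

**Jobs outside $Z$.** The depth of such a job can increase only in the head of machine 2, where it is now at most $p_2(X)+P_2$. The jobs of $X$ were backward in the original layout, so $p_2(X)+P_2\le h_2$. The second operation of the job lies in the tail of machine 3 and has depth at most $t_3$. The two depths add up to at most $h_2+t_3\le C$.

**The set $F$.** Its largest depths add up to $P_1+Q_2+\ell(F)$, which is at most $C$ by (i).

**The set $B\setminus X$.** Its largest depths add up to

$$\big(P_2+p_2(B)\big)+\big(Q_1+p_1(B)-p_1(X)\big)=P_2+Q_1+\ell(B)-p_1(X).$$

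This is at most $C$ by (i) and (3).

**The set $X$.** Its largest depths add up to $D:=p_2(X)+Q_1+p_1(B)$. There are two cases.

- If $p_2(X)\ge 2\lambda$, then $p_2(X')\ge2\lambda$ by (3), so $p_2(X)\le p_2(B)-2\lambda$. Hence $D\le Q_1+\ell(B)-2\lambda\le C$ by (i).
- If $p_2(X)<2\lambda$, then $p_2(X)<p_1(F)$ by (3). Hence $D<p_1(F)+p_1(B)+Q_1$. This is at most the load of machine 1, so $D\le C$.

The new layout is therefore $C$-feasible, and the three sets are separated. ∎

Sort the cohort as $w_1,\dots,w_q$ by non-increasing length, breaking ties in a fixed way.

**Definition 3.** A partition of $W$ is *simple* if it is obtained by taking out at most 12 jobs as singletons, and cutting the remaining sorted list into at most three consecutive segments.

A simple partition has at most 15 parts, and $W$ has $O(n^{14})$ simple partitions. We can now prove the structure lemma.

**Lemma 5.** *The cohort $W$ has a simple partition such that merging each of its parts leaves OPT unchanged.*

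*Proof.* Let $C:=\mathrm{OPT}$. By Lemmas 1 and 2, it suffices to find a $C$-feasible layout and a simple partition all of whose parts are separated. We start from the layout of Lemma 3, with $g=h_2+t_1-C$.

Let $r$ be the smallest index such that $w_1,\dots,w_r$ include at least eight forward jobs and at least eight backward jobs. If there is no such index, let $r:=q$. Call $w_1,\dots,w_r$ *big*, and call the other jobs of $W$ *small*. One of the two routes is taken by at most eight big jobs. Fix such a route, and call the big jobs that take it the *minority*.

**Case 1: no small job is backward.** Take as singletons the minority and the at most two jobs set aside in Lemma 3(c). Cut the remaining list into its big jobs and its small jobs. The remaining big jobs all take the same route, and the small jobs are all forward. Both segments are separated by Lemma 3(a) and (c).

**Case 2: some small job is backward.** Then $r<q$, so each route is taken by at least eight big jobs. Let $\lambda:=\ell(w_r)$ and $g^+:=\max(g,0)$. Big jobs have length at least $\lambda$, and small jobs have length at most $\lambda$. A small backward job has length greater than $g^+$ by Lemma 3(b), so $g^+<\lambda$.

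For $s=0,\dots,q-r$, define a partition $(F_s,B_s)$ of $Z$ as follows. The first $s$ small jobs go to $F_s$, and the other small jobs go to $B_s$. Every other job of $Z$ goes to $F_s$ if it is forward, and to $B_s$ if it is backward.

Let $\Delta(s)$ be $\ell(F_s)$ minus the total length of the currently forward jobs of $Z$. Then:

- $\Delta(0)\le0$;
- each increase of $s$ by one increases $\Delta$ by at most $\lambda$;
- $\Delta(q-r)$ is the total length of the small backward jobs, so it exceeds $g^+$.

By Lemma 3(a) and the definition of $g$,

$$P_1+Q_2+\ell(F_s)=h_1+t_2+\Delta(s)\le C+\Delta(s), \tag{4}$$

$$P_2+Q_1+\ell(B_s)=h_2+t_1-\Delta(s)=C+g-\Delta(s). \tag{5}$$

By (1), we have $h_2+t_3\le C$ or $h_3+t_2\le C$. We cut the list of small jobs accordingly.

- Suppose $h_2+t_3\le C$. Take the largest $s$ with $\Delta(s)\le0$. Then $\Delta(s)>-\lambda$. So (4) is at most $C$, and (5) is at most $C+2\lambda$. Apply Lemma 4 with $(F,B)=(F_s,B_s)$.

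- Otherwise $h_3+t_2\le C$. Take the smallest $s$ with $\Delta(s)\ge g^+$. Then $\Delta(s)\le g^++\lambda\le2\lambda$. So (5) is at most $C$, and (4) is at most $C+2\lambda$. Reverse the layout. This exchanges $h_i$ with $t_i$, $P_i$ with $Q_i$, and forward with backward. Apply Lemma 4 to the reversed layout with $(F,B)=(B_s,F_s)$.

In both cases, conditions (ii) and (iii) of Lemma 4 hold, because the big jobs were assigned according to their routes. We obtain a set $X$ of four big jobs and a $C$-feasible layout in which $X$, $F_s\setminus X$ and $B_s\setminus X$ are separated.

Take as singletons the minority and the jobs of $X$, at most 12 jobs in all. Cut the remaining list into three segments: the big jobs, the first $s$ small jobs, and the other small jobs. Each segment lies inside $F_s\setminus X$ or inside $B_s\setminus X$, so it is separated. ∎

### 4.2 Complete algorithm

Suppose now that $H$ has maximum degree at most 2, so that its components are paths and cycles. Divide the jobs of every edge into at most two cohorts. A *configuration* of machine $i$ consists of:

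- a simple partition of each cohort that uses machine $i$;
- a route for each of the resulting merged jobs;
- an order for the resulting head and tail of machine $i$.

A machine is used by at most four cohorts, so it has $O(n^{56})$ configurations.

Consider an edge $e$ and one configuration for each of its ends. They are *consistent* if they agree on the partitions and routes of the cohorts of $e$. In that case, their *cost* is the largest sum of the two depths of a merged job of $e$, or 0 if $e$ has no jobs. An inconsistent pair has infinite cost.

**Algorithm 1:** TwoOp$(H,\mathcal J)$ for maximum degree at most 2

1. Form the cohorts, and sort each of them by length.
2. List the configurations of every machine, and compute the costs on every edge.
3. Choose one configuration per machine so as to minimize the largest cost of an edge. On a path, use dynamic programming from one end to the other. On a cycle, try every configuration of one machine, and treat the rest as a path.
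4. Let $C$ be the larger of this cost and the maximum load.
5. Turn the chosen layout into a schedule by Lemma 1, undo the merges, and return the schedule.

**Theorem 1.** *If $H$ has maximum degree at most 2, then Algorithm 1 solves TwoOp$(H,\mathcal J)$ in strongly polynomial time.*

*Proof.* A choice of configurations with finite costs is exactly a choice of one simple partition per cohort, together with a layout of the merged instance. This layout is $C$-feasible exactly when $C$ is at least every load and every cost. By Lemma 1, the algorithm therefore returns a valid schedule of makespan at most $C$.

For optimality, apply Lemma 5 to the cohorts one after another. Merging jobs of one cohort keeps the instance on the graph $H$ and leaves the other cohorts untouched, so the lemma applies each time. We end with simple partitions of all cohorts whose merged instance has optimum OPT. By Lemma 1, this instance has an OPT-feasible layout, which is among the choices considered in step 3. Hence $C\le\mathrm{OPT}$.

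Each machine has $n^{O(1)}$ configurations, so the algorithm performs $m\cdot n^{O(1)}$ additions, subtractions and comparisons. Every number involved is an integer of absolute value at most $\ell(\mathcal J)$. ∎

The triangle has maximum degree 2, so we obtain our main result.

**Corollary 1.** *The three-machine open shop with at most two operations per job can be solved in strongly polynomial time.*

### 4.3 Hardness for three neighbors

Gonzalez and Sahni [7] proved NP-hardness for four machines. For the classification we need hardness on the star with three leaves, so we include a short proof.

**Theorem 2.** *If a fixed graph $H$ has a vertex of degree at least 3, then TwoOp$[H]$ is NP-hard.*

*Proof.* We reduce from Partition: given positive integers $a_1,\dots,a_z$ with sum $2S$, where $S\ge2$ is an integer, decide whether some subset has sum $S$.

Let machine 0 have neighbors 1, 2 and 3, and let $C:=2S^2$. For each $a_j$, create an *item job* that needs time $a_j$ on machine 0 and time $Sa_j$ on machine 1. Add two *long jobs*. Each needs time $S^2-S$ on machine 0. One needs time $S^2+S$ on machine 2, and the other needs time $S^2+S$ on machine 3.

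First, suppose that a subset with sum $S$ exists. Run its jobs on machine 1 in $[0,S^2]$ and on machine 0 in $[S^2,S^2+S]$. Run the other item jobs on machine 0 in $[S^2-S,S^2]$ and on machine 1 in $[S^2,C]$. One long job starts on machine 0 at time 0, and the other finishes on machine 0 at time $C$. The makespan is $C$.

Second, suppose that there is a schedule in $[0,C]$. Each long job has length $C$, so its operation on machine 0 starts at time 0 or ends at time $C$. The two long jobs take opposite ends. Hence every item job uses machine 0 within $I:=[S^2-S,\,S^2+S]$.

Machine 1 has load $C$, so its operations start and end at multiples of $S$. If none of them ends at time $S^2$, then one of them covers all of $I$, and overlaps the other operation of its own job. So some operation on machine 1 ends at time $S^2$. The item jobs that machine 1 has processed by then form a subset with sum $S$. ∎

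## 5 Open Shop with a Fixed Number of Machines

Lemmas 1–3 make no assumption on the machine graph. We now use them to show that the NP-hard cases in Table 1 are only weakly hard. Let $N:=m(k+1)$ and $K:=4N^2+N$.

**Lemma 6.** *In every instance of Shop$[m,k]$, the jobs with at most two operations can be merged into at most $K$ jobs without changing OPT.*

*Proof.* Take an optimal schedule, with makespan $C$, and freeze the jobs that have more than two operations. They leave at most $k+1$ free intervals on each machine. Regard each free interval $[\alpha,\beta]$ as a machine of its own, and assign every unfrozen operation to the interval that contains it. There are at most $N$ such machines.

Extend the definition of a layout to these machines as follows. The head of the machine $[\alpha,\beta]$ has an immovable pad of length $\alpha$ at its outer end, and its tail has one of length $C-\beta$. The pads count toward the depths, the list totals and the load.

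The proof of Lemma 1 now shows that a $C$-feasible layout exists if and only if the unfrozen operations can be scheduled inside their intervals. Inequality (1) still holds. The proofs of Lemmas 2 and 3 never place an operation outside a pad, so they also remain valid. Reversing a layout now exchanges the pads as well, which amounts to reflecting the frozen jobs in time.

There are at most $N^2$ cohorts. Treat them one after another. Lemma 3 divides a cohort into at most four separated sets, and Lemma 2 merges them. Finally, merge the one-operation jobs of each interval, which does not affect the layout. At most $4N^2+N$ unfrozen jobs remain, and together with the frozen jobs they have a schedule of makespan at most $C$. ∎

**Theorem 3.** *For all fixed $m$ and $k$, Shop$[m,k]$ has a pseudo-polynomial algorithm and an FPTAS.*

*Proof.* Let $T:=\ell(\mathcal J)$. A division of the jobs with at most two operations into $K$ possibly empty groups defines a $K\times m$ matrix of merged processing times, with entries in $\{0,\dots,T\}$. Adding the jobs one at a time, we compute all attainable matrices, with one division for each, in time $n\cdot (T+1)^{O(mK)}$.

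Each matrix, together with the remaining jobs, gives an instance with at most $K+k$ jobs. We solve it by trying every linear order of its operations, starting each operation when all earlier operations of its job and of its machine have ended. Merging never decreases OPT, so by Lemma 6 the best schedule found is optimal.

For the FPTAS, let $L$ be the maximum load, so that $T/m\le L\le\mathrm{OPT}$. Given $\epsilon>0$, round every operation up to a multiple of $\delta:=\epsilon L/(mn)$. There are at most $mn$ operations. Keeping the order of an optimal schedule therefore shows that rounding increases the optimum by at most $mn\delta\le\epsilon\cdot\mathrm{OPT}$.

In units of $\delta$, the rounded instance has total length at most $m^2n/\epsilon+mn$. We solve it exactly in time polynomial in $n$ and $1/\epsilon$. Shrinking the operations back to their true lengths gives a schedule of makespan at most $(1+\epsilon)\,\mathrm{OPT}$. ∎

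## 6 Conclusion and Future Directions

We determined the complexity of the open shop with two operations per job on every fixed machine graph. It is strongly polynomial when the maximum degree is at most 2, which includes every three-machine instance. Otherwise it is NP-hard, but has a pseudo-polynomial algorithm and an FPTAS.

The exponent of Algorithm 1 is large, because the algorithm guesses the exceptional jobs of every cohort. A natural next step is to select these jobs directly, and perhaps to match the linear run-time known for a bottleneck machine [4].

Our results do not decide whether the three-machine open shop has a pseudo-polynomial algorithm when arbitrarily many jobs have three operations. The middle operation of such a job is constrained from both sides, so it belongs to neither a head nor a tail. Handling many such operations would require a replacement for Lemma 1.
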